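\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{exam}[thrm]{Example}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\operatorname{T.V.}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\title{Unbounded Growth of Small Transonic Fanno--Rayleigh Flows\\ Through Variable Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the compressible Euler equations with friction and heat exchange in a variable nozzle. Away from the sonic state, small data and a small source give a global solution of small total variation, by a theorem of Liu. We prove that this is false at the sonic state, and that not even the amplitude can be bounded. There are contracting, cooled nozzles, arbitrarily close to a straight insulated pipe, in which arbitrarily small, compactly supported Lipschitz perturbations of a steady flow reach arbitrarily large velocity and temperature and arbitrarily small density. The proof solves the equations sideways through a nodal sonic point and makes the nozzle emit a nested sequence of weak shocks. We also show that no Glimm-type variation estimate holds in any weakly contracting nozzle, with or without weak friction and heating. These results give small data in infinite nozzles for which no global solution of the Glimm--Liu type exists.
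\end{abstract}

\section{Introduction}

In 1979, Tai-Ping Liu \cite{L79} extended Glimm's theorem \cite{G} to gas flow in a nozzle. If the total variation of the data and the $L^1$-norm of the source are small, and no characteristic speed is near zero, then there is a global solution whose variation stays small. The last hypothesis excludes transonic flow, and much later work has sought to remove it. In this paper we show that it cannot be removed. We consider
\begin{equation}\label{sys}
\begin{aligned}
&(a\rho)_t+(a\rho u)_x=0,\\
&(a\rho u)_t+(a\rho u^2+aP)_x=a_xP-\alpha\sqrt a\,\rho u|u|,\\
&(aE)_t+(au(E+P))_x=aQ-\alpha\sqrt a\,\rho u^2|u|,
\end{aligned}
\qquad Q=\beta q(x)-\frac{\g}{\g-1}\sigma(x)P|u|.
\end{equation}
Here $\rho,u,P$ are the density, velocity and pressure, $E=\frac12\rho u^2+P/(\g-1)$, and $1<\g\le\frac53$. The function $a(x)>0$ is the cross section, $\alpha(x)\ge0$ is the friction coefficient, and $\beta q(x)$ is a prescribed heat source. The term with $\sigma(x)\ge0$ is convective heat loss to a cold wall, proportional to the mass flux times the gas temperature. For $\sigma=0$, \eqref{sys} is the Fanno--Rayleigh model of Chou, Hong, Huang and Quita \cite{CHHQ}, with variable $\alpha$. The coefficients are smooth. Except in Theorem \ref{nonex}, the functions $a',\alpha,q,\sigma$ vanish outside $[0,1]$.

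We write \eqref{sys} as $U_t+F(U)_x=G(x,U)$, use the letter $U$ for the state in any coordinates, and put
\[
c^2=\frac{\g P}{\rho},\quad N=\frac{u^2}{c^2},\quad Z=\rho c,\quad S=\log\frac{P}{\rho^\g},\quad
b=\frac{a'}a,\quad k=\frac{\alpha}{\sqrt a},\quad e=\frac{(\g-1)\beta q}{\g Pu}-\sigma .
\]
The symbol $U_*$ denotes a fixed sonic state, $u_*=c_*$. Our main result concerns smooth steady flows $\bar U(x)$ with $\bar u>0$ that satisfy the following conditions:
\begin{enumerate}
\item[(A$_1$)] there is $x_*\in(0,1)$ with $\bar N<1$ for $x<x_*$ and $\bar N>1$ for $x>x_*$;
\item[(A$_2$)] at $x=x_*$ we have $2\bar N'<\Gamma:=\sigma-2k-(\g-1)\beta q/(\bar P\bar u)$;
\item[(A$_3$)] either $q\equiv0$, or the inlet Mach number $M_0=\bar N(0)^{1/2}$ equals
\[
M_\g:=\frac{9\g^2-10\g-3}{8\g(\g-1)} .
\]
\end{enumerate}
Condition (A$_2$) says that, at the sonic point, cooling outweighs friction and acceleration. We note that $M_{7/5}=1/7$ and $M_{5/3}=3/5$.

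We review the related results. The nonresonant theory of \cite{L79} was completed by Amadori, Gosse and Guerra \cite{AGG}, and dissipative sources were treated by Dafermos and Hsiao \cite{DH}. For resonant systems, Liu \cite{L82} showed that a standing shock is stable in an expanding duct and unstable in a contracting one. Flows dominated by one transonic shock were studied further in \cite{Lien,RXX}. Scalar resonant laws were studied in \cite{IT,HT}, and isentropic transonic flows were constructed by compensated compactness in \cite{Ts,CS}. Recently Ohnawa and Suzuki \cite{OS} proved the asymptotic stability of smooth transonic barotropic flows in a finite de Laval nozzle. For the full system, \cite{CHHQ} poses the problem of global existence in a contracting duct. It presents a generalized Glimm scheme under a strict dissipation inequality, imposed at every point of a half-line, which our examples do not satisfy.

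On the negative side, blow-up is known for specially constructed systems \cite{J,JMR}. The total variation can also blow up for a scalar law whose flux is discontinuous in $x$ \cite{ADGG}. We know of no earlier example in gas dynamics in which data of small variation and a small smooth source produce large amplitude or large variation.

Our method has two parts. The first is a control theorem. Under (A$_1$)--(A$_2$), every small Lipschitz signal at the inlet is the trace of a flow in the nozzle, and at early times this flow is exponentially close to $\bar U$. The signal is stored near the sonic point, so the nozzle can send waves upstream at almost no cost in the initial data. The second part is a cycle of such waves. A compression collapses into a weak shock, and a simple wave then restores the inlet Mach number. The gas now arrives slightly faster, hotter and thinner. By a scaling symmetry the nozzle works equally well on this new gas, so the cycle can be repeated on ever shorter scales, and the gains multiply.

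Several ingredients have earlier sources. The instability of certain nodal sonic points was found on a scalar model by Kulikovskii and Slobodkina \cite{KS}. That a repelling stagnation point of characteristics can store a signal is the mechanism of Lasota's chaotic solutions \cite{La}. Solving a hyperbolic system sideways is a standard device of control theory \cite{LR}. The square-root amplification behind Theorem \ref{heat} is related to that in \cite{ADGG}.

We now define the solutions and state the results.

\begin{dfn}
A \emph{bounded entropy solution} of \eqref{sys} on a time interval is a weak solution that is continuous in $t$ into $L^1_{loc}$, takes values in a compact subset of $\{\rho>0,\ P>0\}$, and satisfies
\[
(a\rho S)_t+(a\rho uS)_x\ge(\g-1)a\rho Q/P
\]
in distributions.
\end{dfn}

\begin{dfn}\label{tame}
Let $\tilde U=(\log\rho,\log P,u/c)$, and define the local variation
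\[
\omega_U(x,t)=\lim_{d\downarrow0}\ \sup_{t\le t'\le t+d}\TV\{\tilde U(\cdot,t');\,(x-d,x+d)\}.
\]
We call $U$ \emph{tame} if $\omega_U(x,t)\le\delta_*+C|\tilde U(x+,t)-\tilde U(x-,t)|$ everywhere, for some $C$. Here $\delta_*=\delta_*(\g)>0$ is the constant of Lemma \ref{uniq}.
\end{dfn}

Solutions near $U_*$ of uniformly small variation are tame. So are solutions, with shocks of any size, that satisfy the tame variation condition of Bressan and LeFloch \cite{BL}.

\medskip
\noindent{\bf Main Theorem.}
{\it Let $\bar U$ satisfy {\rm(A$_1$)--(A$_3$)}. For every $\eta>0$ and $R>1$ there are $T>0$, $s>R$, $0<r<1/R$ and a bounded entropy solution $U$ of \eqref{sys} on $\R\times[0,T]$ such that
\begin{enumerate}
\item[\rm(i)] $U(\cdot,0)=\bar U$ outside $[0,1]$, and $\|U(\cdot,0)-\bar U\|_{W^{1,\infty}}<\eta$;
\item[\rm(ii)] $(\rho,u,P)(x,T)=(r\bar\rho,\ s\bar u,\ rs^2\bar P)(x)$ for $0\le x\le1$;
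\item[\rm(iii)] $\omega_U<\eta$ everywhere.
\end{enumerate}
For every $m$, conditions {\rm(A$_1$)--(A$_3$)} hold in contracting nozzles with $q\equiv0$ for which $(a,\alpha,\sigma,\bar U)$ is arbitrarily close to $(1,0,0,U_*)$ in $C^m$.}
\medskip

The nozzle and the steady flow do not depend on $\eta$ or $R$. The theorem also applies with $\sigma=0$ and $\beta q\le0$ for air and for monatomic gases, although those nozzles are not close to a straight pipe (Example \ref{ex2}).

Condition (A$_2$) requires cooling. With the signs of friction and heat considered in \cite{CHHQ}, and in particular in the classical frictionless contracting duct, the variation estimate fails in every weak nozzle.

\begin{thrm}\label{heat}
Let $\sigma=0$, $a(0)=1$, $a'\le0$ and $\beta q\ge0$, and let $\delta=\int(|b|+k+\beta q)\,dx$ be positive and sufficiently small. For every $\eta>0$ and $R>1$ there are a steady supersonic flow $\bar U$ with $\|\bar U-U_*\|_\infty+\TV\{\bar U\}\le C\sqrt\delta$ and a smooth solution $U$ on some strip $\R\times[0,T]$ such that $U-\bar U$ has compact support and
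\[
\TV\{U(\cdot,0)-\bar U\}<\eta,\qquad \TV\{U(\cdot,T)\}>R .
\]
The constant $C$ depends only on $\g$ and $U_*$.
\end{thrm}

Placing such nozzles in series gives counterexamples with a single initial datum.

\begin{thrm}\label{nonex}
Let $\varepsilon>0$ and $m\in\mathbb N$. For each of the statements below there are smooth coefficients on $\R$ with $a'\le0$ and $\alpha=q=0$, and Lipschitz data $U_0$, such that
\[
\|a-1\|_\infty+\|(a',\sigma)\|_{W^{m,1}}+\|U_0-U_*\|_\infty+\TV\{U_0\}<\varepsilon
\]
and the statement holds.
\begin{enumerate}
\item[\rm(a)] There is no tame bounded entropy solution on $\R\times[0,\infty)$ with data $U_0$.
\item[\rm(b)] $\sigma\equiv0$, and there is no bounded entropy solution on $\R\times[0,\infty)$ with data $U_0$ and $\sup_t\TV\{U(\cdot,t)\}<\infty$.
\end{enumerate}
\end{thrm}

These theorems do not exclude global solutions whose amplitude or variation grows with time. We also do not know whether the amplitude can become large without cooling.

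The paper is organized as follows. In Section \ref{s2} we construct the flow upstream of the nozzle. In Section \ref{s3} we solve the sideways problem through the sonic point. In Section \ref{s4} we assemble the solutions and prove the theorems. The examples are given in Section \ref{s5}.

\section{Riemann solutions and wave cycles at the inlet}\label{s2}

In this section we construct an explicit solution in $x\le0$, where the source vanishes.

\subsection{Characteristic form and scaling}

Let $D_0=\partial_t+u\partial_x$ and $D_\pm=\partial_t+(u\pm c)\partial_x$. For Lipschitz solutions with $u>0$, \eqref{sys} is equivalent to
\begin{equation}\label{char}
D_\pm u\pm Z^{-1}D_\pm P=-ku^2\pm cu(e-b),\qquad D_0S=\g ue .
\end{equation}
The characteristic speeds are $\lambda_1=u-c$, $\lambda_2=u$ and $\lambda_3=u+c$. The steady equations are $(a\rho u)'=0$, $S'=\g e$ and $uu'+P'/\rho=-ku^2$. Given the first of them, the other two are equivalent to
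\begin{align}
(\g+1)u'/u&=N'/N-(\g-1)b+\g e,\label{st1}\\
(N-1)N'/N&=\big(2+(\g-1)N\big)b-(\g+1)kN-(1+\g N)e.\label{st2}
\end{align}

For $r,s>0$ let $\cT(\rho,u,P)=(r\rho,su,rs^2P)$. This map preserves the Mach number and the variation of $\tilde U$. We call $(r,s)$ \emph{admissible} if $q\equiv0$ or $rs^3=1$. In that case $\cT U(x,st)$ is an entropy solution whenever $U(x,t)$ is one. In particular, $\cT\bar U$ is a steady flow.

\subsection{Construction of one cycle}

Let $U_-=\bar U(0)$.

\begin{thrm}\label{cycle}
Assume {\rm(A$_1$)} and {\rm(A$_3$)}. There are constants $C,K>1$ such that, for all small $z>0$, there exist an admissible pair $(r,s)$ and an entropy solution $V$ in $\{x\le0,\ t\le0\}$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $z^{-3}\log s$ and $-z^{-3}\log r$ have positive limits as $z\to0$.
\item[\rm(ii)] $V=U_-$ outside $[-K,0]^2$ and $V=\cT U_-$ on $[-1/K,0]^2$. Moreover $|V-U_-|+\TV\{V(\cdot,t)\}\le Cz$.
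\item[\rm(iii)] On $x=0$, the entropy is constant except for one jump, at a time $-\tau\in(-5,-3)$. The functions $u$ and $P$ are Lipschitz there. Their derivatives vanish outside four intervals, and on each such interval $I$ they are bounded by $C\min\{1,z/|I|\}$.
\end{enumerate}
\end{thrm}

\begin{proof}
\emph{The states.} Across a simple $1$-wave, $S$ and $J=u+2c/(\g-1)$ are constant. Put $p=(\g+1)/(2\g)$, so that $p\ge\frac45$. If a $1$-wave with left state $U_L$ raises the pressure by the factor $1+z$, then it lowers the velocity by $c_L\phi_s(z)$ when it is a shock, and by $c_L\phi_c(z)$ when it is a compression, where
\[
\phi_s(z)=\frac{z}{\g\sqrt{1+pz}},\qquad \phi_c(z)=\frac1\g\int_0^z(1+y)^{-p}\,dy .
\]
The density ratio of the shock is $(1+pz)/(1+(1-p)z)$. Taylor expansion gives the classical jumps $[S]=\chi(z)$ and $[J]=c_L\psi(z)$ across the shock (see \cite[Chapter 6]{W}), with
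\begin{equation}\label{jumps}
\chi(z)=\frac{\g^2-1}{12\g^2}z^3+O(z^4),\qquad \psi(z)=\frac{(\g+1)^2}{32\g^3}z^3+O(z^4).
\end{equation}

Let $U_L$ have the same $J$ and $S$ as $U_-$, with $c_L=\nu c_-$. Let $U_m$ be the state behind the $1$-shock of strength $z$ with left state $U_L$. Let $U_+$ have the same $J$ and $S$ as $U_m$, and Mach number $M_0$. Then $U_+=\cT U_-$, where
\[
s=1+\frac{(\g-1)\nu\psi(z)}{2+(\g-1)M_0},\qquad (\g-1)\log r=2\log s-\chi(z).
\]
If $\nu=1+O(z)$, then \eqref{jumps} gives
\begin{equation}\label{ratio}
\frac{\log s}{\chi(z)}\to\frac{3(\g+1)}{8\g\,(2+(\g-1)M_0)}\in\Big(0,\frac12\Big),
\end{equation}
which proves (i). If $q\equiv0$ we take $\nu=1$. Otherwise we define $\nu$ by the condition $rs^3=1$, that is, by $\log s=\chi(z)/(3\g-1)$. For $M_0=M_\g$ the constant in \eqref{ratio} is exactly $1/(3\g-1)$, so again $\nu=1+O(z)$.

\emph{The collapse.} Since $p\ge\frac45$,
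\[
\frac{d}{dz}\log\frac{\phi_s'}{\phi_c'}=\frac{p\,[(5p-4)z+p(2p-1)z^2]}{2(2+pz)(1+pz)(1+z)}>0\qquad(z>0).
\]
Hence $\phi_s>\phi_c$ for $z>0$. Let $U_R$ be reached from $U_L$ by a $1$-compression with pressure ratio $1+z'$. In the $(P,u)$-plane, the $1$-wave curve of $U_L$ is decreasing and the backward $3$-wave curve of $U_R$ is increasing. The former lies above the latter at $P_L$. It lies below it at $P_R$, because $\phi_s(z')>\phi_c(z')$. Thus the Riemann problem $(U_L,U_R)$ is solved by a $1$-shock, a contact discontinuity and a $3$-rarefaction. The shock has strength $z'+O(z'^2)$, and we choose $z'$ so that this equals $z$.

Put $t_c=-4-1/u_-$. For $t>t_c$ take this Riemann solution, centered at $(-1,t_c)$. For $t<t_c$ take the centered compression from $U_L$ to $U_R$, in which $\lambda_1=(x+1)/(t-t_c)$. Together they form an entropy solution. Let $\lambda=\lambda_1(U_-)<0$. The compression crosses $x=0$ at times $t_0+O(z)$, where $t_0=t_c-1/|\lambda|$. The rarefaction crosses next, and then the contact, at time $-4+O(z)$. Each fan crosses in a time $O(z)$ with bounded derivatives. After the contact, the state at $x=0$ is $U_m$.

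\emph{The two simple waves.} We add a simple $1$-wave from $U_-$ to $U_L$, issued from $x=0$ during $[t_0-2,t_0-1]$, and one from $U_m$ to $U_+$, issued during $[-3,-2]$. In both, $c(0,t)$ is linear in $t$. They have slopes $O(z)$, and all $1$-waves have speed $\lambda+O(z)$. The time interval $[t_0-2,0]$ does not depend on $z$. So for small $z$ these two waves neither break nor meet another wave in $\{x\le0,\ t\le0\}$. Properties (ii) and (iii) follow.
\end{proof}

\subsection{Nesting of the cycles}\label{nest}

Fix $n\in\mathbb N$ and $\ell\ge1$. For $0\le j\le n$ put
\[
\ell_j=(2K^2)^{n-j}\ell,\qquad \Omega_j=[-K\ell_j,0]\times[-K\ell_js^{-j},0].
\]
For $j<n$, the function $V_j(x,t)=\cT^jV(x/\ell_j,s^jt/\ell_j)$ is an entropy solution. It equals $\cT^jU_-$ outside $\Omega_j$, and it equals $\cT^{j+1}U_-$ near $\Omega_{j+1}$. Therefore
\begin{equation}\label{up}
U=U_-\ \text{outside }\Omega_0,\qquad U=V_j\ \text{on }\Omega_j\setminus\Omega_{j+1},\qquad U=\cT^nU_-\ \text{on }\Omega_n
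\end{equation}
defines an entropy solution in $\{x\le0,\ t\le0\}$, with $\omega_U\le Cz$. Its $j$-th contact enters the nozzle at time $-t_j$, where $t_j=\tau\ell_js^{-j}$. Note that $t_{j-1}\ge2t_j$.

\section{The sideways problem and wave estimates}\label{s3}

In this section we show that the nozzle accepts any small inlet signal. Only (A$_1$) and (A$_2$) are used.

\subsection{The mass coordinate as evolution variable}

Define $\xi$ by $d\xi=a\rho\,dx-a\rho u\,dt$, and use $(x,\xi)$ as independent variables. At fixed $x$, increasing $\xi$ means going back in time. In these variables
\[
D_0=u\,\partial_x,\qquad D_\pm=\pm aZ\,\partial_\xi+(u\pm c)\,\partial_x .
\]
Write $U=(u,P,S)$. Then \eqref{char} becomes
\begin{equation}\label{side}
l_i(U)\cdot\cD_iU=f_i(x,U),\qquad i=1,2,3,
\end{equation}
where $\cD_2=\partial_x$, $\cD_i=\partial_\xi+\Lambda_i\partial_x$ for $i=1,3$, and
\begin{align*}
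l_1&=(1,-Z^{-1},0),&\Lambda_1&=\frac{c-u}{aZ},&f_1&=\frac{ku^2+cu(e-b)}{aZ},\\
l_2&=(0,0,1),&\Lambda_2&=1,&f_2&=\g e,\\
l_3&=(1,Z^{-1},0),&\Lambda_3&=\frac{c+u}{aZ},&f_3&=\frac{-ku^2+cu(e-b)}{aZ}.
\end{align*}
As $\xi$ increases, the $1$-characteristics run toward the sonic point from both sides. For $x_1>x_*$ we may therefore pose \eqref{side} on $[0,x_1]\times[0,X)$, where $X\le\infty$, with the data
\begin{equation}\label{bc}
(u,P)(x,0)=(u^0,P^0)(x),\qquad U(0,\xi)=\bar U(0)+h(\xi),\qquad \frac{u(x_1,\xi)}{\bar u(x_1)}=\frac{u(0,\xi)}{\bar u(0)} .
\end{equation}
We assume that the data are Lipschitz and agree at the two corners, and that the $S$-component of $h$ is constant. The initial entropy is determined by $S_x=\g e$. Put $W=U-\bar U$ and
\[
E_0=\|(u^0-\bar u,P^0-\bar P)\|_{W^{1,\infty}}+|h(0)|,\qquad
H_i(\xi)=E_0\,\mathrm e^{-\kappa\xi}+\operatorname*{ess\,sup}_{\xi'\le\xi}\mathrm e^{-\kappa(\xi-\xi')}|h^{(i)}(\xi')|\quad(i=0,1).
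\]

\subsection{Wave estimates}

\begin{thrm}\label{control}
There are $x_1\in(x_*,1)$ and $\kappa,\delta_1,C>0$, independent of $X$, with the following property. If $E_0+\|h\|_{W^{1,\infty}}\le\delta_1$, then \eqref{side}--\eqref{bc} has a Lipschitz solution satisfying
\begin{equation}\label{est}
|W|\le CH_0,\qquad |W_\xi|\le CH_1,\qquad |W_x|\le C(H_0+H_1).
\end{equation}
\end{thrm}

\begin{proof}
\emph{Step 1: regularization.} Replace $\cD_2$ by $\mu\partial_\xi+\partial_x$ with small $\mu>0$, keeping the initial entropy determined by $S_x=\g e$. The system is then strictly hyperbolic near $\bar U$. Three characteristics enter at $x=0$ and one enters at $x=x_1$.

Mollify the data, and modify the boundary data on an arbitrarily short initial interval so that they are compatible to all orders. Since $S_\xi(\cdot,0)=0$, we have $U_\xi(\cdot,0)=O(E_0)$ uniformly in $\mu$. So these changes affect $H_0$ and $H_1$ only by a constant factor and an arbitrarily small error. By the classical local theory \cite{LY}, a smooth solution exists as long as
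\[
\Delta=\sup\,(|W|+|W_x|+|W_\xi|)
\]
stays small. We shall prove \eqref{est} for small $\Delta$, uniformly in $\mu$. A continuity argument then gives existence up to $X$, and the Arzel\`a--Ascoli theorem removes the regularization.

\emph{Step 2: the wave equations.} We have $l_i\cdot\cD_iW=g_i$, where $g_i(x,U)=f_i-\Lambda_i\,l_i\cdot\bar U'$ vanishes at $U=\bar U(x)$. Put
\[
w_i=l_i(U)\cdot W,\qquad v_i=l_i(U)\cdot W_\xi,\qquad y=l_1(U)\cdot W_x .
\]
Let $\mathbf r_j$ be the basis dual to $l_i$, and let bars denote values at $\bar U(x)$. Define
\[
B_{ij}(x)=\big(\overline{\partial_Ug_i}+\bar\Lambda_i\,\bar l_i'\big)\cdot\bar{\mathbf r}_j,\qquad
B_*(x)=\overline{\partial_Ug_1}\cdot\bar{\mathbf r}_1-\bar\Lambda_1' .
\]
The equation for $W$ and its $\xi$-derivative give
\begin{equation}\label{wv}
\cD_iw_i=\sum_j\big(B_{ij}+O(\Delta)\big)w_j,\qquad \cD_iv_i=\sum_j\big(B_{ij}+O(\Delta)\big)v_j .
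\end{equation}
Differentiating the first equation for $W$ in $x$, we get
\[
\cD_1y=(\partial_\xi l_1)\cdot W_x-(\partial_xl_1)\cdot W_\xi-(\partial_x\Lambda_1)\,y+\partial_Ug_1\cdot W_x+O(|W|),
\]
where $\partial_x$ and $\partial_\xi$ are total derivatives along the solution. The equations with $i=2,3$ show that $W_x=y\,\mathbf r_1+O(|w|+|v|)$. Hence
\begin{equation}\label{yeq}
\cD_1y=\big(B_*+O(\Delta)\big)y+O(|w|+|v|).
\end{equation}

\emph{Step 3: the coefficients at the sonic point.} At $x_*$ we have $u=c$, and \eqref{st2} gives $b=k+e$. The steady momentum equation gives $l_1\cdot\bar U'=2\bar u'+kc$. The derivatives of $u$, $c$ and $e$ in the direction $\mathbf r_1=(\frac12,-\frac Z2,0)$ are
\[
\frac12,\qquad -\frac{\g-1}4,\qquad \frac{(\g-1)(e+\sigma)}{2c}.
\]
Since $aZg_1=ku^2+cu(e-b)+(u-c)\,l_1\cdot\bar U'$, it follows from \eqref{st1} that
\[
aZB_{11}=\frac c2\Big[(\g+1)\Big(k+\frac{\bar u'}{\bar u}\Big)+(\g-1)(e+\sigma)\Big]=\frac c2(\bar N'-\Gamma).
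\]
Also $aZ\bar\Lambda_1'=-c\bar N'/2$ at $x_*$, so that $aZB_*=\frac c2(2\bar N'-\Gamma)$. By (A$_1$) we have $\bar N'(x_*)\ge0$, and therefore (A$_2$) gives
\[
B_{11}(x_*)<0,\qquad B_*(x_*)<0 .
\]

\emph{Step 4: a maximum principle.} We have $\bar\Lambda_1>0$ on $[0,x_*)$, and $\bar\Lambda_2,\bar\Lambda_3>0$ everywhere. Choose first $A\ge2$ and then $L$ so large that the functions
\[
B_{11}+\frac{|B_{12}|+|B_{13}|}{A}-L\bar\Lambda_1,\qquad B_*-L\bar\Lambda_1,\qquad A\sum_j|B_{ij}|-L\bar\Lambda_i\quad(i=2,3)
\]
are negative on $[0,x_*]$. By continuity they are at most $-3\kappa$ on $[0,x_1]$, for some $\kappa>0$ and $x_1\in(x_*,1)$.

Let $\hat w_i=\mathrm e^{\kappa\xi-Lx}|w_i|/A_i$, where $A_1=A$ and $A_2=A_3=1$. Let $\mathsf m$ be the maximum of these three functions on $[0,x_1]\times[0,\xi_0]$, and suppose $\mathsf m>0$. Assume that $\hat w_i=\mathsf m$ at a point from which the $i$-th characteristic can be followed backward in the rectangle. Then \eqref{wv} gives
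\[
0\le\cD_i\hat w_i\le(-2\kappa+O(\Delta))\,\mathsf m<0,
\]
a contradiction. So the maximum is attained on $\xi=0$, on $x=0$, or by $\hat w_1$ on $x=x_1$. In the last case we use $w_1+w_3=2(u-\bar u)$. In all cases
\[
\mathsf m\le\mathsf m/A+C\mathrm e^{\kappa\xi_0}H_0(\xi_0),
\]
which proves $|W|\le CH_0$. The same argument, with $v_1+v_3=2u_\xi$, proves $|W_\xi|\le CH_1$.

Finally consider $\hat y=\mathrm e^{\kappa\xi-Lx}|y|$. On both lateral sides $y=(g_1-v_1)/\Lambda_1=O(H_0+H_1)$, and initially $y=O(E_0)$. At any other maximum point, \eqref{yeq} gives $0\le-\kappa\hat y+C\mathrm e^{\kappa\xi_0}(H_0+H_1)(\xi_0)$. This proves the last estimate in \eqref{est}.
\end{proof}

\begin{remark}
The problem forward in time takes two conditions at a subsonic inlet and none at a supersonic outlet. In \eqref{bc} we impose two more. The initial data near $x_*$ pay for them, and by \eqref{est} the cost decays exponentially with the waiting time.
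\end{remark}

\section{Growth of the entropy solutions}\label{s4}

In this section we prove the theorems of the introduction. For the Main Theorem, the parameters are chosen in the order $z,n,\ell,T$, and the solution is built on the time interval $[-T,0]$.

Given $z$, let $n$ be the least integer with $s^n>R$ and $r^n<1/R$. By Theorem \ref{cycle}(i), the pairs $(r^j,s^j)$ with $0\le j\le n$ lie in a compact subset of $(0,\infty)^2$ that depends on $R$ but not on $z$. Constants $C$ are independent of $z,n,\ell,T$ and $R$. Constants $C_R$ may depend on $R$.

\subsection{The flow through the sonic point}

Take the upstream solution \eqref{up}. On $x=0$ we have $\xi(t)=a(0)\int_t^0(\rho u)(0,t')\,dt'$. Put $\xi_j=\xi(-t_j)$ for $0\le j<n$, together with $\xi_n=0$ and $\xi_{-1}=\infty$, and let $I_j=(\xi_j,\xi_{j-1})$.

We solve \eqref{side}--\eqref{bc} successively on $I_n,I_{n-1},\dots,I_0$, with the trace of \eqref{up} as inlet data. On $I_n$ we start from $\cT^n\bar U$. On each later interval we start from the last values of $(u,P)$ on the preceding one.

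On $I_j$ we first apply the scaling $\cT^{-j}$. It multiplies $\xi$ by $r^{-j}$ and preserves the outlet condition. In these units, Theorem \ref{cycle} shows that $|I_j|\ge\ell/C$, that the inlet entropy is constant, and that $|h|\le Cz$. Moreover $h'$ vanishes outside four intervals $I$, on each of which $|h'|\le C\min\{1/\ell,z/|I|\}$.

Let $E^{(j)}$ be the value of $E_0$ on $I_j$, so that $E^{(n)}=0$. Passing from $\cT^{-j}$ to $\cT^{-(j-1)}$ costs $O(z)$. For $\ell\ge1/z$, \eqref{est} therefore gives
\[
E^{(j-1)}\le C\big(E^{(j)}\mathrm e^{-\ell/C}+z\big).
\]
For large $\ell$ it follows by induction that $E^{(j)}\le2Cz$ for all $j$. So Theorem \ref{control} applies at every step if $z$ is small. In the scaled variables we obtain
\begin{equation}\label{stage}
|W|\le Cz\ \text{ on }[0,x_1]\times I_j,\qquad
\int_{I_j}|W_\xi(x_1,\xi)|\,d\xi\le C\int_{I_j}H_1\,d\xi\le C\Big(z+\frac1\ell\Big)\le Cz .
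\end{equation}
For $\xi<0$ we extend $U$ by $\cT^n\bar U$.

We now return to the variables $(x,t)$. System \eqref{side} implies the mass equation $(1/(a\rho u))_x+(1/u)_\xi=0$. This holds also across the lines $\xi=\xi_j$, because $u$ is continuous. Hence $dt=dx/u-d\xi/(a\rho u)$, with $t(0,0)=0$, defines a bi-Lipschitz change of variables. Between the curves $\xi=\xi_j$ we get a Lipschitz solution of \eqref{char}. These curves move with speed $u$, and $u$ and $P$ are continuous across them, so they are contact discontinuities. The traces on $x=0$ agree with \eqref{up}.

We thus have an entropy solution in $\{x\le x_1,\ t\le0\}$ with $\omega_U\le Cz$. It has three further properties.
\begin{enumerate}
\item[(P$_1$)] $U=\cT^n\bar U$ for $0\le x\le x_1$ and $t\ge-\ell/C_R$. Indeed, $H_0=0$ on the corresponding part of $I_n$.
\item[(P$_2$)] On $[0,x_1]$, the function $U-\bar U$ and its first derivatives tend to zero exponentially as $t\to-\infty$. Indeed, $h=0$ for large $\xi$.
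\item[(P$_3$)] The contacts reach $x_1$ at times $-t_j+O(1)$. These times divide the line $x=x_1$ into $n+1$ intervals. On the closure of the $j$-th one, $U$ has variation at most $C_Rz$ and lies within $C_Rz$ of $\cT^j\bar U(x_1)$. This follows from \eqref{stage}.
\end{enumerate}

\subsection{The Glimm scheme downstream and proof of the Main Theorem}

For $x\ge x_1$ the flows $\cT^j\bar U$ are supersonic. Near them we regard \eqref{sys} as a system for the unknown $F(U)$, with $x$ as the evolution variable. It is strictly hyperbolic, and each field is genuinely nonlinear or linearly degenerate. Its slopes $dt/dx=1/\lambda_i$ lie in a compact subset of an interval $(p_1,p_2)$, where $0<p_1<p_2$ depend only on $R$. The function $-\rho uS$ is a strictly convex entropy for it, since its Hessian with respect to $F$ is $D^2(-\rho S)\,(DF)^{-1}$.

As data on $x=x_1$ we take the trace just constructed, with one change. We multiply $U(x_1,t)-\bar U(x_1)$ by a cutoff that equals $1$ for $t\ge-T$ and $0$ for $t\le-T-p_1(1-x_1)$. By (P$_2$), this preserves (P$_3$) if $T$ is large.

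We run the Glimm scheme, with a fractional step for the source, in the variables $(x,\,t-\frac12(p_1+p_2)x)$ and with mesh ratio $\frac12(p_2-p_1)$. Up to $O(\Delta x)$, the value at $(x,t)$ then depends only on the data in
\begin{equation}\label{dep}
[\,t-p_2(x-x_1),\ t-p_1(x-x_1)\,].
\end{equation}

We recall the standard estimate for this scheme \cite{G,DH}. The source does not depend on $t$, so a fractional step changes a Riemann fan by $O(\Delta x)$ times its strength. It makes no change for $x>1$. Hence Glimm's functional, with the weight $\exp(-C_R\min\{x,1\})$ in its linear part, does not increase from a mesh curve to its successor. Consequently there is $\delta_2=\delta_2(R)>0$ with the following property. Suppose the data have variation at most $\delta\le\delta_2$ and lie within $\delta$ of some $\cT^j\bar U(x_1)$. Then the approximations are defined for all $x\ge x_1$ and stay within $C_R\delta+o(1)$ of $\cT^j\bar U$. Moreover, the waves crossing any mesh curve have total strength at most $C_R\delta$. The lines $x=\text{const}$ and $t=\text{const}$ both lie strictly outside the numerical cone, so the same bound holds for the waves crossing them.

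Our data do not have small variation, but this is needed only on the intervals \eqref{dep}. Let $t<1$ and put $d=1-t+p_1(x-x_1)$. For all points near $(x,t)$, the interval \eqref{dep} lies in the window
\[
\{\,t':\ d/2\le1-t'\le2dp_2/p_1\,\}.
\]
Since $t_{j-1}\ge2t_j$, such a window meets at most $C_R$ of the intervals in (P$_3$). So the data have variation at most $C_Rz$ in it. For $z$ small in terms of $R$, the approximations near $(x,t)$ thus coincide with those for truncated data to which the estimate applies.

It follows that the approximations are defined in $\{x\ge x_1,\ t<1\}$, with local variation bounds. By Helly's theorem and Glimm's consistency argument, a subsequence converges to an entropy solution with the given trace. Its variation along $t=\text{const}$ is locally bounded, so it is Lipschitz in $t$ with values in $L^1_{loc}$. It satisfies $\omega_U\le C_Rz$. We join it to the solution in $x\le x_1$. Property (iii) then holds for small $z$.

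By (P$_1$) and \eqref{dep}, we have $U=\cT^n\bar U$ on $[0,1]$ for $t$ near $0$, provided $\ell$ is large. This is (ii), with $(r^n,s^n)$ in place of $(r,s)$.

It remains to examine $t=-T$. For large $T$ we have $U(x,-T)=U_-$ for $x\le0$. By (P$_2$), the data on $x=x_1$ for $t\le-T+1$ differ from $\bar U(x_1)$ by $o(1)$ in $W^{1,\infty}$ as $T\to\infty$. In $\{x\ge x_1,\ t\le-T+1\}$ they influence only a triangle of fixed size. Classical theory gives a Lipschitz solution there, which is within $o(1)$ of $\bar U$ in $W^{1,\infty}$. By weak--strong uniqueness \cite[Chapter V]{D} for the evolution in $x$, it coincides with the Glimm limit. The choice of the cutoff gives $U(x,-T)=\bar U(x)$ for $x\ge1$. Together with (P$_2$), this proves (i).

The last assertion of the Main Theorem is Example \ref{ex1}. \qed

\subsection{Contracting nozzles with friction and heating}

\begin{proof}[Proof of Theorem \ref{heat}]
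\emph{Step 1: steady flows amplify the inlet density.} Let $\bar U(x;\zeta)$ be the steady flow with inlet state $((1+\zeta)\rho_*,u_*,P_*)$, where $\zeta>0$. Put
\[
Y=\tfrac12(N-1)^2,\qquad H=au(E+P),\qquad \Theta=|b|+k+\beta q .
\]
Then $Y(0)=\zeta^2/2$. Equation \eqref{st2} and the energy equation form a closed system for $(N,H)$, because
\[
e=\frac{a\beta q}{H}\Big(1+\frac{\g-1}2N\Big),\qquad H'=a\beta q-\frac{2(\g-1)kNH}{2+(\g-1)N}.
\]
The three terms on the right of \eqref{st2} have the same sign. So $-C\Theta\le Y'\le-\Theta/C$ and $|H'|\le C\Theta$, as long as $1<N<2$.

For $\zeta_1=C_1\sqrt\delta$ with $C_1$ large, the flow is supersonic on $[0,1]$. Let $(\zeta_c,\zeta_1]$ be the maximal interval on which this remains true. Then $\zeta_c\ge\sqrt\delta/C$. The infimum of $Y(1;\zeta)$ over this interval is zero, since otherwise continuous dependence would extend the interval. As $N$ is monotone, these flows satisfy $\|\bar U-U_*\|_\infty+\TV\{\bar U\}\le C\sqrt\delta$ and
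\[
\int_0^1\frac{\Theta}{N-1}\,dx\le C\int_0^1|N'|\,dx\le C\sqrt\delta .
\]

Let a dot denote $\partial_\zeta$. Since $\dot N=\dot Y/(N-1)$, we have
\[
|\dot Y'|+|\dot H'|\le C\Theta\Big(\frac{|\dot Y|}{N-1}+|\dot H|\Big),\qquad \dot Y(0)=\zeta,\qquad |\dot H(0)|\le C .
\]
Integration gives first $|\dot Y|\le C\sqrt\delta$ and $|\dot H|\le C$, and then $\dot Y(1)=\zeta+O(\delta)\ge\sqrt\delta/C$. Therefore $\dot N(1)$ is unbounded on $(\zeta_c,\zeta_1]$. We fix $\zeta$ so that the gain $\mathcal G=|\partial_\zeta\bar U(1;\zeta)|$ is as large as we wish.

\emph{Step 2: one pulse.} The implied constants in this step may depend on $\zeta$. Let $\varphi\in C_c^\infty(-2,-1)$ satisfy $0\le\varphi\le1=\max\varphi$. For $x\le0$ take the exact solution
\[
u=u_*,\qquad P=P_*,\qquad \rho=\rho_*\Big(1+\zeta+\theta\varphi\Big(\frac{t-x/u_*}{L}\Big)\Big),\qquad L\ge1 .
\]
We continue it to $x>0$ with $x$ as the evolution variable. Let the slopes $1/\lambda_i$ near $\bar U$ lie in $(p_1,p_2)$, with $p_1>0$. Along characteristics, $w_i=l_i\cdot(U-\bar U)$ and $v_i=l_i\cdot U_t$ satisfy
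\[
\frac{dw_i}{dx}=O\big(\mathbf 1_{[0,1]}+|v|\big)|w|,\qquad \frac{dv_i}{dx}=O\big(\mathbf 1_{[0,1]}+|v|\big)|v| .
\]
So for small $\theta$, independently of $L$, the solution is smooth for $0\le x\le2L/p_1$, with $w=O(\theta)$ and $v=O(\theta/L)$. In $\{x\ge0,\ t\le0\}$ it differs from $\bar U$ only where
\begin{equation}\label{shell}
L\le p_2x-t\le2Lp_2/p_1 .
\end{equation}

At fixed $t$ it solves the steady equations with an error $O(\theta/L)$. Hence
\[
U(1,t)-\bar U(1)=\theta\varphi(t/L)\,\partial_\zeta\bar U(1;\zeta)+O(\theta^2+\theta/L).
\]
For $x\ge1$, each $w_i$ changes by $O(\theta^2)$ along its characteristic before that curve reaches $t=0$. For small $\theta$ and large $L$ we conclude that $\sup_{x>1}|U(x,0)-\bar U(1)|\ge c_0\mathcal G\theta$, where $c_0>0$ depends only on $\g$ and $U_*$.

\emph{Step 3: many pulses.} Take $n$ pulses with lengths $L(3p_2/p_1)^j$, $1\le j\le n$. Their regions \eqref{shell} are disjoint, as are their supports in $x\le0$. So they form one smooth solution for $t\le0$. At an early time all the pulses lie in $x<0$, and the perturbation has variation at most $C_0n\theta$, with $C_0$ independent of $\zeta$. At $t=0$ the variation is at least $c_0\mathcal Gn\theta$. We choose $\mathcal G>2C_0R/(c_0\eta)$, then $\theta$ and $L$, and finally $n$ with $\eta/2\le C_0n\theta<\eta$.
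\end{proof}

\subsection{Nonexistence of global solutions}

We need the uniqueness theorem of Bressan and De Lellis \cite{BDL} in a local form and with a source.

\begin{lem}\label{uniq}
There is $\delta_*=\delta_*(\g)>0$ with the following property. Let $q\equiv0$, and let $U$ and $V$ be bounded entropy solutions that agree at time $t_0$ near $x_0$, with Mach number in $[\frac12,2]$ there. If $\omega_U,\omega_V\le2\delta_*$ at $(x_0,t_0)$, then $U=V$ near $(x_0,t_0)$ for $t\ge t_0$.
\end{lem}

\begin{proof}
After a scaling $\cT$, a dilation of $(x,t)$ and a cutoff of the source, the states lie in a fixed compact set and $G$ obeys fixed bounds. Let $\mathcal S_h$ be the standard semigroup of the homogeneous system. By \cite[Theorem 1.2]{CG}, on functions of small variation and for short times, the balance law generates an $L^1$-Lipschitz semigroup $\mathcal P_h$ with
\[
\mathcal P_hU=\mathcal S_hU+hG(\cdot,U)+o(h)\quad\text{in }L^1 .
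\]
It is a limit of splitting approximations, so it has finite speed of propagation. By the error formula for Lipschitz semigroups, applied on a small trapezoid, it suffices to show that for almost every $t$
\begin{equation}\label{tang}
U(t+h)=\mathcal S_hU(t)+hG(\cdot,U(t))+o(h)\quad\text{in }L^1,
\end{equation}
and likewise for $V$.

For $G=0$, \eqref{tang} is claim (C) of \cite[Section 2]{BDL}, which holds for every weak solution of small variation with admissible shocks. Its proof uses the equation in three places. The first is the Lipschitz continuity of $t\mapsto U(t)$. The second is the Rankine--Hugoniot and admissibility conditions at approximate jumps. A bounded source changes neither of these. The third is the comparison with a constant-coefficient linear system, away from finitely many intervals of length $O(h)$. There Duhamel's formula adds $hG(\cdot,U(t))+o(h)$, since $t\mapsto G(\cdot,U(t))$ and translations are continuous in $L^1$. On the exceptional intervals, $hG$ has $L^1$-norm $O(h^2)$. This proves \eqref{tang}.
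\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
Choose a sequence of nozzles with $\alpha=q=0$, from Example \ref{ex1} in case (a) and from Theorem \ref{heat} in case (b). Let $U_n$ be the solution on $[0,T_n]$ in the $n$-th nozzle, given by the Main Theorem or by Theorem \ref{heat}, with $R=n$ and $\eta=\eta_n$. We take the nozzles so weak, and $\eta_n$ so small, that the norms of the coefficients and of $U_n(\cdot,0)-U_*$ have an arbitrarily small sum.

Choose $D_n\ge n(1+T_n)$ so large that $U_n$ is constant on each of the half-lines $\pm x\ge D_n/6$ for $t\le T_n$. Take intervals $[X_n-D_n,X_n+D_n]$, running to $+\infty$ and separated by unit gaps. On the $n$-th interval let $b$, $\sigma$ and $U_0$ be the translates of those of the $n$-th problem. In the gaps put $b=\sigma=0$ and interpolate $U_0$ linearly. With $a=\exp\int_{-\infty}^xb$, the smallness condition holds. We write $U_n$ also for the translated solution.

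Let $V$ be a bounded entropy solution on $\R\times[0,\infty)$ with data $U_0$. By weak--strong uniqueness \cite[Chapter V]{D}, $V$ coincides with any Lipschitz solution on a backward cone on whose base their data agree. The speed of the cone depends only on a compact set containing the values of the two solutions.

In case (b), $U_n$ is smooth, stays near $U_*$, and $D_n/T_n\to\infty$. So for large $n$ we have $V=U_n$ for $|x-X_n|\le D_n/2$ and $t\le T_n$. Hence $\TV\{V(\cdot,T_n)\}>n$.

In case (a), suppose that $V$ is tame with constant $C$. Take $n$ large, with $(C+1)\eta_n<\delta_*$. Comparison with the constant states gives $V=U_n$ for $D_n/3\le|x-X_n|\le2D_n/3$ and $t\le T_n$. Let $t_0\le T_n$ be the largest time up to which $V=U_n$ on $|x-X_n|\le2D_n/3$. At time $t_0$ the jumps of $V$ in $|x-X_n|\le D_n/2$ are those of $U_n$, so $\omega_V\le2\delta_*$ there. The Mach number of $U_n$ is close to $1$ by construction. If $t_0<T_n$, Lemma \ref{uniq} and compactness would extend the equality beyond $t_0$. So $t_0=T_n$, and the velocity of $V$ exceeds $nu_*/2$ in the $n$-th nozzle. This holds for all large $n$, which contradicts the boundedness of $V$.
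\end{proof}

\begin{remark}
Dilations of $(x,t)$ preserve the variation of the data and the $L^1$-norm of the source. So if one requires only $\|(a',\sigma)\|_{L^1}$ to be small, and $U_0$ to be locally Lipschitz, one can arrange $T_n=1$ for all $n$. Then in case (a) there is no tame bounded entropy solution on $[0,1]$. In case (b), every bounded entropy solution has infinite variation at $t=1$.
\end{remark}

\section{Examples}\label{s5}

In this section we construct steady flows satisfying (A$_1$)--(A$_3$). We prescribe smooth functions $\bar N>0$, $e$ and $k$, with $\bar N'$, $e$ and $k$ supported in $[0,1]$, and solve \eqref{st2} for the shape of the nozzle:
\begin{equation}\label{design}
b=\frac{(\bar N-1)\bar N'/\bar N+(\g+1)k\bar N+(1+\g\bar N)e}{2+(\g-1)\bar N},\qquad a=\exp\int_0^xb .
\end{equation}
We define $\bar u$ by \eqref{st1} with $\bar u(0)=u_*$, and put
\[
\bar\rho=\frac{\rho_*u_*}{a\bar u},\qquad \bar P=\frac{\bar\rho\bar u^2}{\g\bar N},\qquad \alpha=k\sqrt a .
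\]
This is a smooth steady flow for any $q$ and $\sigma$ that produce the prescribed $e$.

Below, $\phi$ is a smooth function that is positive on $(0,1)$ and zero elsewhere. The function $\vartheta$ is smooth and nondecreasing, equals $-1$ for $x\le\frac14$ and $1$ for $x\ge\frac34$, and vanishes only at $x_*=\frac12$.

\begin{exam}[Weakly contracting nozzle with a cold wall]\label{ex1}
Take
\[
q=0,\qquad \sigma=-e=\delta\phi,\qquad \bar N=1+\delta^2\vartheta,
\]
and either $k=0$ or $k=\delta\phi/4$. Then (A$_1$) and (A$_3$) hold. Since $\Gamma\ge\delta\phi(x_*)/2$ and $\bar N'=O(\delta^2)$, (A$_2$) holds for small $\delta$. By \eqref{design}, $a'<0$ on $(0,1)$. Moreover $(a,\alpha,\sigma,\bar U)=(1,0,0,U_*)+O(\delta)$ in every $C^m$.
\end{exam}

\begin{exam}[Contracting nozzle with prescribed heat removal]\label{ex2}
Let $(5+2\sqrt{13})/9<\g\le5/3$, so that $0<M_\g<1$. This range contains $\g=7/5$. Take $\sigma=k=0$ and $e=-\phi$, that is,
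\[
\beta q=-\frac{\g}{\g-1}\bar P\bar u\,\phi .
\]
Let $\bar N$ increase smoothly from $M_\g^2$ to $1-\delta$ on $[0,\frac14]$, and let $\bar N=1+\delta\vartheta$ for $x\ge\frac14$. Then $\Gamma=\g\phi(x_*)$. For small $\delta$, conditions (A$_1$)--(A$_3$) hold and $a'<0$ on $(0,1)$. So the Main Theorem applies to a Rayleigh flow in one fixed contracting nozzle, with a heat source that depends on $x$ only.
\end{exam}

\end{document}
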